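# Remez-Type Inequality for Sets in General Position

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Remez $d$-span $R_d(Z)$ is the best constant with which the maximum of a polynomial of degree $d$ on $[-1,1]^n$ is bounded through its maximum on $Z$. Yomdin posed the problem of computing $R_d(Z)$ from the metric geometry of $Z$. We solve it for compact sets in general position, by means of a discrete energy $w_p(Z)$ which depends only on the distances in the $p$-point subsets of $Z$. Put $N=\binom{n+d}{n}$. Up to constant factors and a term $O(d)$, the number $\log R_d(f(Z))$ is at least $w_N(Z)$ for every Hölder map $f$. It is at most $w_{\lceil(1+\epsilon)N\rceil}(Z)$ for almost every $C^s$ map $f$, in all degrees simultaneously. We also show that a compact set can be made non-pluripolar by a smooth change of coordinates if and only if it has positive nonlinear capacity of exponent $n+1$.

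## 1 Introduction

The inequality of Remez [16], extended to several variables by Yu. Brudnyi and Ganzburg [4], has the following consequence. Write $Q^n=[-1,1]^n$.

*If $Z\subset Q^n$ occupies a fraction $\lambda>0$ of the volume of $Q^n$, then $\max_{Q^n}|P|\le (4n/\lambda)^d\sup_Z|P|$ for each polynomial $P$ of degree $d$.*

Inequalities of this kind hold for much smaller sets. For a compact $Z\subset\mathbb C^n$ the best constant
$$R_d(Z)=\sup\{\max_{Q^n}|P|:\ \deg P\le d,\ \max_Z|P|\le1\}$$
is called the *Remez $d$-span* of $Z$. We allow complex coefficients, which makes no difference for real $Z$.

For $n=1$ Favard [9] estimated $R_d(Z)$ through the mutual distances of $d+1$ points of $Z$. For arbitrary $n$ Yomdin [17] replaced the volume by an invariant built from covering numbers. His bound applies to sets which are massive in dimension $n-1$, possibly in a discrete sense. He raised the following problem, taken up again in [3]:

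*Express $R_d(Z)$ through the metric geometry of $Z$. In particular, find its growth in $d$ for fractal sets.*

For $n\ge2$ no metric formula can be valid for all sets. A segment has $R_d=\infty$, while a curve almost isometric to it may have $R_d\le C^d$. The situation resembles that of the projection theorems of fractal geometry: one can ask for a bound valid in every position of the set and attained in almost every position. We find such a bound.

Fix $n$, and let $Z\subset Q^m$ be compact; $m$ may differ from $n$. We use the $\ell^\infty$ metric, and $B(x,r)$ denotes the closed ball. Put $N_d=\binom{n+d}{n}$, $d\ge1$.

**Definition 1.1.** For a finite set $X$ let $\nu_X(x,r)$ be the number of points of $X\setminus\{x\}$ in $B(x,r)$. Put
$$W(X)=\frac1{|X|}\sum_{x\in X}\int_0^1\nu_X(x,r)^{1/n}\,\frac{dr}r,\qquad w_p(Z)=\inf_{X\subset Z,\ |X|=p}W(X), \tag{1.1}$$
with $w_p(Z)=\infty$ if $|Z|<p$. We call $w_p(Z)$ the *$p$-point energy* of $Z$.

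For $n=1$ this is the discrete logarithmic energy per point. For $0<\alpha\le1$ let $\|f\|_\alpha$ be the sum of the supremum norm and the $\alpha$-Hölder seminorm of $f$.

**Theorem 1.1.** *Let $f:Q^m\to\mathbb C^n$ satisfy $\|f\|_\alpha\le H$, where $H\ge2$. Then for all $d$*
$$\log R_d(f(Z))\ \ge\ c\,w_{N_d}(Z)-Cd\log H, \tag{1.2}$$
*where $c,C>0$ depend only on $m,n,\alpha$.*

In particular this bounds $R_d(Z)$ from below for each $Z\subset Q^n$. Our main result is the opposite inequality for random maps.

**Definition 1.2.** Let $f:Q^m\to\mathbb C^n$ be a Gaussian random map. Its mean is arbitrary, and it may be real valued. Let $\sigma\ge1$ be an integer and let $K\ge2$. We say that $f$ is *of class $(\alpha,\sigma,K)$* if $\mathbf E\|f\|_\alpha\le K$ and
$$\Lambda(h)^2\le K^2\|h\|_{C^\sigma}^2\operatorname{Var}\Lambda(f) \tag{1.3}$$
for each $h\in C^\sigma(\mathbb R^m,\mathbb R^n)$ and each real linear functional $\Lambda$ of the values at finitely many points of $Q^m$.

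Condition (1.3) says that the Cameron–Martin space of $f$ contains the real $C^\sigma$ maps. Brownian motion qualifies, and so does any $C^s$ map plus a suitable arbitrarily small $C^s$ noise (Section 4.1). Fix $0<\epsilon\le1$ and put $p(d)=\lceil(1+\epsilon)N_d\rceil$.

**Theorem 1.2.** *If $f$ is of class $(\alpha,\sigma,K)$, then for each compact $Z\subset Q^m$*
$$\mathbf E\ \sup_d\ \frac{\log R_d(f(Z))}{w_{p(d)}(Z)+d\log K}\ \le\ C(m,n,\alpha,\sigma,\epsilon). \tag{1.4}$$
*The supremum is taken over all $d$ with $p(d)\le|Z|$.*

Below, "almost every map" is meant in the sense of prevalence [11]: there is a random $g\in C^s$ such that, for every $f_0\in C^s$, the map $f_0+g$ has the stated property with probability one.

**Corollary 1.** *Let $s\ge1$ be an integer.*

*(i) For almost every $f\in C^s(Q^m,\mathbb R^n)$ there is a constant $A$ such that for all $d$*
$$A^{-1}w_{N_d}(Z)-Ad\ \le\ \log R_d(f(Z))\ \le\ A\,\big(w_{p(d)}(Z)+d\big).$$

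*(ii) Let $m=n$ and $0<\kappa\le1/(2n)$. There is a diffeomorphism $f$ of $\mathbb R^n$ with $\|f-\mathrm{id}\|_{C^s}\le\kappa$ such that for all $d$*
$$\log R_d(f(Z))\le C(n,s,\epsilon)\big(w_{p(d)}(Z)+d\log(1/\kappa)\big).$$

If $w_{2p}(Z)=O(w_p(Z)+p^{1/n})$, as in all the examples of Section 4.3, then (i) becomes the formula
$$d+\log R_d(f(Z))\asymp d+w_{N_d}(Z).$$
By (ii), a lower bound for $\log R_d$ which is stable under bi-Lipschitz maps cannot exceed a constant times $w_{p(d)}+d$. So (1.2) is the best metric lower bound, apart from constants and the $\epsilon N_d$ additional points. Some additional points are necessary (Section 4.3).

The growth $R_d\le C^d$ of the classical inequality has a special meaning. By Siciak's theorem, a compact set in $\mathbb C^n$ has $\log R_d=O(d)$ if and only if it is not pluripolar (see [13, Chapter 5] and [3, Section 2.4]). Put
$$I(Z)=\inf_\mu\int\!\!\int_0^1\mu(B(x,r))^{1/n}\,\frac{dr}r\,d\mu(x),$$
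where $\mu$ runs over the probability measures on $Z$. This is the Wolff energy. It is finite exactly when the Bessel capacity $C_{m/(n+1),\,n+1}(Z)$ is positive [10], though we do not use this fact.

**Theorem 1.3.** *For a compact $Z\subset Q^m$ the following are equivalent.*

*(a) $I(Z)<\infty$.*

*(b) $f(Z)$ is non-pluripolar for some Hölder map $f:Q^m\to\mathbb C^n$.*

*(c) $f(Z)$ is almost surely non-pluripolar for each Gaussian map as in Definition 1.2.*

*(d) Each $f_0\in C^\infty(Q^m,\mathbb C^n)$ is a $C^\infty$-limit of smooth maps $f$ with $f(Z)$ non-pluripolar. These maps can be taken real if $f_0$ is real.*

Thus a compact subset of $\mathbb R^n$ or $\mathbb C^n$ is pluripolar in all smooth coordinates if and only if $I(Z)=\infty$. Otherwise almost every $C^s$ image of it satisfies a Remez inequality with constant $C^d$. This applies to all sets of positive Hausdorff dimension, far below the threshold $n-1$ of [17].

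**Corollary 2.** *The image of a compact set of times $Z\subset[0,1]$ under Brownian motion in $\mathbb R^n$ or $\mathbb C^n$ is almost surely non-pluripolar if $I(Z)<\infty$, and almost surely pluripolar otherwise.*

The closest earlier results concern pluripolarity. Labutin [14] proved that sets of finite Hausdorff measure for the gauge $(\log\frac1r)^{-n}$ are pluripolar, and that this gauge is sharp. His proof already uses nonlinear potential theory, and the implication (b)$\Rightarrow$(a) is a capacity form of his theorem. Diederich and Fornæss [7] constructed a non-pluripolar $C^\infty$ curve in $\mathbb C^2$, and (a)$\Rightarrow$(d) extends their example to all sets for which such a construction is possible. Some restriction on the smoothness is needed, since quasianalytic curves are pluripolar [6]. To our knowledge the two-sided estimates in each degree and the implications (a)$\Rightarrow$(c),(d) are new.

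Several of our tools adapt known ideas:

- Lemma 2.2 follows the usual comparison of the transfinite diameter with Chebyshev constants (cf. [15]).
- Proposition 2.1 is a multiscale form of the determinant estimate of Bombieri and Pila [2].
- The tree of Lemma 3.1 is related to the split trees of [5].
- The Laplace expansion in Proposition 3.1 comes from Dumnicki's diagram cutting [8].
- The Gaussian rotation in Lemma 3.3 has been applied to polynomials by Kane [12].

Section 2 contains the proof of Theorem 1.1, and Section 3 that of Theorem 1.2. In Section 4 we deduce the remaining statements and compute examples. Unless stated otherwise, $c,C>0$ depend only on $m,n,\alpha,\sigma,\epsilon$. We write $\gamma=1+1/n$. Hölder maps are extended from $Q^m$ to $\mathbb R^m$ by the coordinatewise retraction, which preserves $\|f\|_\alpha$.

## 2 Proof of Theorem 1.1 and some basic properties of the energy

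### 2.1 Bounding the Remez span via determinants

We have $1\le R_d\le R_{d+1}$, and taking powers of polynomials gives $R_d^k\le R_{kd}$. Hence
$$\frac{\log R_d}{d}\le 2\,\frac{\log R_{d'}}{d'}\qquad(d\le d'). \tag{2.1}$$

**Lemma 2.1.** *Let $J\subset[-2,2]$ be an interval of length $\delta$. If a polynomial has degree at most $k$ in each of its $n$ variables and is bounded by $1$ on $J^n$, then its coefficients are bounded by $(16/\delta)^{nk}$.*

**Proof:** Bernstein's growth estimate gives $|P(z)|\le(2|z|+1)^k\max_{[-1,1]}|P|$ in one variable. Rescale $J$ to $[-1,1]$ and apply this in each variable. This bounds the polynomial by $(16/\delta)^{nk}$ on the unit torus, and Cauchy's inequality completes the proof. ∎

Order the exponents $\beta\in\mathbb Z^n_{\ge0}$ by nondecreasing degree, and let $\mathcal A(q)$ consist of the first $q$ of them. For a set $Y$ of $q$ points and $f:Y\to\mathbb C^n$ put
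$$V(f,Y)=\det\big(f(y)^\beta\big)_{y\in Y,\ \beta\in\mathcal A(q)}.$$
Let $D$ be the largest integer with $N_D\le q$. Then $\mathcal A(q)$ contains all exponents of degree at most $D$, and none of degree above $D+1\le Cq^{1/n}$. So $V$ is a polynomial of degree at most $Cq^\gamma$ in the values of $f$, and
$$\log|V(f,Y)|\le Cq^\gamma\log H\qquad\text{if }|f|\le H,\ H\ge2. \tag{2.2}$$

**Lemma 2.2.** *(a) If $f$ is continuous and $R=R_d(f(Z))<\infty$, then there is $X\subset Z$ with $|X|=N_d$ and*
$$\log|V(f,X)|\ge-N_d(\log R+Cd).$$

*(b) If $(1+\epsilon/2)N_d\le|Y|\le2N_d$, and $|f|\le H$ on $Y$ with $H\ge2$, then*
$$\log R_d(f(Y))\le Cd\log H+Cd^{-n}\log^+\frac1{|V(f,Y)|}.$$

**Proof:** (a) Choose $X$ maximizing $|V(f,X)|$. The maximum is positive because $R<\infty$. The Lagrange polynomials of $f(X)$ are bounded by $1$ on $f(Z)$, and so by $R$ on $Q^n$. By Lemma 2.1 their coefficients are at most $8^{nd}R$. These coefficients form the inverse of the matrix defining $V$, whence $|V|^{-1}\le N_d!\,(8^{nd}R)^{N_d}$.

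(b) Let $q=|Y|$. Give the span of the monomials from $\mathcal A(q)$ the $\ell^2$ norm of the coefficients. The evaluation operator $T$ from this space to $\ell^2(Y)$ has norm at most $M=qH^{D+1}$, and $|\det T|=|V|$.

Let $\deg P\le d$ and $\max_{Q^n}|P|=1$, and put $\delta=\max_Y|P\circ f|$. The Mahler measure $\mathrm M(F)$, the geometric mean of $|F|$ on the unit torus, is multiplicative. It satisfies the classical inequalities
$$\mathrm M(F)\le\|F\|_2\le\|F\|_1\le2^{n\deg F}\,\mathrm M(F).$$
Since $\|P\|_1\ge1$, for each $P_1$ of degree at most $D-d$ we get
$$\|PP_1\|_2\ge2^{-nD}\|P_1\|_2,\qquad\|T(PP_1)\|\le\delta M\|P_1\|_2.$$
So at least $N_{D-d}$ singular values of $T$ are at most $2^{nD}\delta M$, and
$$|V|\le M^q\,(2^{nD}\delta)^{N_{D-d}}.$$
Finally, $1+\epsilon/2<N_{D+1}/N_d\le((D+1)/d)^n$. Hence $D-d+1\ge cd$ and $N_{D-d}\ge cd^n$. Solving for $\log(1/\delta)$ gives the claim. ∎

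### 2.2 Clusters make the determinant small

**Proposition 2.1.** *If $X\subset Q^m$ has $q$ points and $\|f\|_\alpha\le H$, $H\ge2$, then*
$$\log|V(f,X)|\le-cq\,W(X)+Cq^\gamma\log H.$$

**Proof:** For $l\ge0$ let $\mathcal D_l$ be the partition of $\mathbb R^m$ into half-open dyadic cubes of side $2^{-l}$. All these partitions are shifted by one vector $v\in[0,1)^m$, to be chosen below. Take $J\ge1$ with $2^{-J}$ smaller than all distances in $X$. For $l<J$ let $x^{(l)}$ be the lower corner of the cube of $\mathcal D_l$ containing $x$, and put $x^{(J)}=x$. Define
$$z_t(x)=f(x^{(0)})+\sum_{j=1}^Jt_j\big(f(x^{(j)})-f(x^{(j-1)})\big),\qquad F(t_1,\dots,t_J)=V(z_t,X).$$

Let $\varpi(k)$ be the least sum of the degrees of $k$ distinct monomials. The $i$-th monomial has degree at least $i^{1/n}-1$, so $\varpi(k)\ge ck(k-1)^{1/n}$ for $k\geq1$.

Fix $l<J$ and replace $t_j$ by $\lambda t_j$ for all $j>l$. For the points $x$ of one cube $\Delta\in\mathcal D_l$ we then have $z_t(x)=z_\Delta+\lambda v_x$. By Taylor's formula the row of $x$ is $\sum_\iota\lambda^{|\iota|}v_x^\iota\,\mathbf r_{\Delta,\iota}$, where the row vectors $\mathbf r_{\Delta,\iota}$ do not depend on $x$. Expand the determinant multilinearly. In a nonzero term, the points of one cube use distinct multi-indices $\iota$. Therefore each monomial $t^k$ of $F$ satisfies
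$$\sum_{j>l}k_j\ \ge\ \Omega_l:=\sum_{\Delta\in\mathcal D_l}\varpi(|X\cap\Delta|).$$
Note that $\Omega_l=0$ for $l\ge J$. Summing over $l$ gives $\sum_jjk_j\ge\Omega:=\sum_{l\ge0}\Omega_l$.

Thus $F(\lambda,\lambda^2,\dots,\lambda^J)$ vanishes at $\lambda=0$ to order at least $\Omega$, and equals $V(f,X)$ at $\lambda=1$. On the circle $|\lambda|=2^{\alpha/2}$ the corresponding points $z_t(x)$ are bounded by $CH$. The Schwarz lemma and (2.2) give
$$\log|V(f,X)|\le-c\,\Omega+Cq^\gamma\log H.$$

Now choose $v$ uniformly at random. For given $x$ and $l$, the cube of $\mathcal D_l$ containing $x$ contains $B(x,2^{-l-2})$ with probability $2^{-m}$. So for some $v$
$$\Omega\ge c\sum_x\sum_{l\ge0}\nu_X(x,2^{-l-2})^{1/n}\ge cq\,W(X)-Cq^\gamma.\qquad∎$$

**Proof of Theorem 1.1.** We may assume $R_d(f(Z))<\infty$. Apply Proposition 2.1 to the set $X$ of Lemma 2.2(a), and divide by $N_d$. ∎

### 2.3 The limit of the $p$-point energies

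**Lemma 2.3.** *The sequence $w_p(Z)/(p-1)^{1/n}$, $p\ge2$, is nondecreasing and tends to $I(Z)$.*

**Proof:** Let $X'$ be a random $q$-point subset of a $p$-point set $X$. Given $x\in X'$, the mean of $\nu_{X'}(x,r)$ is $\frac{q-1}{p-1}\nu_X(x,r)$. Concavity of $t^{1/n}$ now gives the monotonicity.

A measure of finite energy has no atoms. Sampling $p$ independent points from it and using concavity again, we get $w_p\le(p-1)^{1/n}I(Z)$.

For the converse we may assume that $Z$ is infinite. Take $X_p\subset Z$ with $|X_p|=p$ and $W(X_p)\le w_p+1$. Along a subsequence the uniform measures $\mu_p$ on $X_p$ converge weakly to some $\mu$. Fix $\lambda<1$, and let $\chi$ be a continuous function between the indicators of $B(0,\lambda r)$ and $B(0,r)$. For $x\in X_p$ we have $\nu_{X_p}(x,r)/(p-1)\ge\chi*\mu_p(x)-1/p$, and $\chi*\mu_p\to\chi*\mu$ uniformly. By Fatou's lemma the limit of our sequence is at least
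$$\int\!\!\int_0^1\mu(B(x,\lambda r))^{1/n}\frac{dr}r\,d\mu(x).$$
Let $\lambda\to1$. ∎

## 3 Proof of Theorem 1.2

We first construct one map with a large determinant, by cutting the points and the monomials along the same binary tree. The three circles theorem then produces such a map within a bounded $C^\sigma$ distance of any Hölder map. Finally, a Remez-type inequality for Gaussian measure passes from one map to almost all maps.

Theorem 1.3(d) will require a weighted energy. A *weight* is a nondecreasing function $\omega:[0,\infty)\to[1,\infty)$ with $\omega(1)\le2$ and $\omega(2t)\le2\omega(t)$. Put
$$\Phi(t)=\int_0^t\omega,\qquad W_\omega(X)=\frac1{|X|}\sum_{x\in X}\int_0^\infty\nu_X(x,e^{-t})^{1/n}\,\omega(t)\,dt.$$
Then $\Phi(a+b)\le4\Phi(a)+4\Phi(b)$ and $\Phi(t)\le4(1+t)^2$. Theorem 1.2 uses only $\omega\equiv1$, for which $W_\omega=W$.

### 3.1 Cutting the points

A *tree on $Y$* is obtained by splitting $Y$, and then each resulting set $S$, into two nonempty parts $S'$ and $S''$, until only single points remain. Let $j(S)$ be the depth of $S$, with $j(Y)=0$, and put
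$$\delta_S=\min\{1,\operatorname{dist}(S',Y\setminus S')\}.$$
Sums over $S$ run over the nodes which are split.

**Lemma 3.1.** *Let $X\subset Q^m$ have $p$ points. There are a set $Y\subset X$ with $|Y|\ge(1-\epsilon/4)p$, and a tree on $Y$ with $|S'|,|S''|\ge|S|/(8m)$, such that for each weight $\omega$*
$$\sum_S|S|^\gamma\Big(1+j(S)+\Phi\big(\log\tfrac1{\delta_S}\big)\Big)\le C\big(pW_\omega(X)+p^\gamma\big). \tag{3.1}$$

**Proof:** We split sets $U$, starting with $U=X$, and discard a few points at each step.

Let $U$ have depth $j$ and $|U|\ge2$. Put $i=\lceil|U|/(4m)\rceil$. Let $a_k\le b_k$ be the $i$-th smallest and the $i$-th largest of the $k$-th coordinates of the points of $U$. The box $\prod_k[a_k,b_k]$ misses at most $2m(i-1)<|U|/2$ points. So it contains more than $|U|/2$ points, and at least two. Its longest side $r_U=b_k-a_k$ is therefore positive, and
$$\nu_X(x,r_U)>|U|/4\quad\text{for more than half of the points }x\in U. \tag{3.2}$$

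Divide this side into $M_j=\lceil2^{j+3}/\epsilon\rceil$ equal open intervals. One of the corresponding slabs contains at most $|U|/M_j$ points of $U$. Discard these points, and let $U'$ and $U''$ be the parts of $U$ on the two sides of the slab. Each part has at least $|U|/(4m)$ points, and their distance is at least $r_U/M_j$.

Let $Y$ be the set of points which are never discarded. Since $\sum_j1/M_j\le\epsilon/4$, each node satisfies $|U\cap Y|\ge(1-\epsilon/4)|U|$. So the sets $S=U\cap Y$ form a tree on $Y$ with the required proportions.

At each step the size is multiplied by at most $1-1/(4m)$. With $\rho=(1-1/(4m))^{1/n}<1$ this gives
$$\sum_{U\subset U_1,\ j(U)=j(U_1)+l}|U|^\gamma\le\rho^l\,|U_1|^\gamma\qquad(l\ge0). \tag{3.3}$$
Each point of $Y\setminus S'$ is separated from $S'$ by the slab of some $U_1\supset U$, possibly $U_1=U$. Hence
$$\Phi\big(\log\tfrac1{\delta_S}\big)\le C\sum_{U_1\supset U}\Big(\Phi\big(\log^+\tfrac1{r_{U_1}}\big)+(1+j(U_1))^2\Big).$$
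By (3.3), the left side of (3.1) is at most
$$Cp^\gamma+C\sum_U|U|^\gamma\,\Phi\big(\log^+\tfrac1{r_U}\big).$$

The nodes containing a given point form a chain with geometrically decreasing sizes. So (3.2) gives, for each $r>0$,
$$\sum_{U:\ r_U\le r}|U|^\gamma\le2\sum_{x\in X}\ \sum_{U\ni x,\ |U|<4\nu_X(x,r)}|U|^{1/n}\le C\sum_{x\in X}\nu_X(x,r)^{1/n}.$$
Put $r=e^{-t}$ and integrate against $\omega(t)\,dt$. ∎

### 3.2 Cutting the monomials

**Lemma 3.2.** *Suppose that a tree on $Y$ satisfies $|S'|,|S''|\ge|S|/(8m)$. Then one can assign to its nodes sets of exponents $A_S$ with $A_Y=\mathcal A(|Y|)$, $|A_S|=|S|$ and $A_S=A_{S'}\sqcup A_{S''}$, such that:*

*(i) $A_{S'}$ precedes $A_{S''}$ in the lexicographic order for some ordering of the coordinates;*

*(ii) $\operatorname{diam}A_S\le C|S|^{1/n}$.*

**Proof:** Let $D$ be the largest integer with $N_D\le|Y|$. A *cell* with sides $L_1,\dots,L_n$ is a set
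$$\Pi=\Big\{y\in\mathbb R^n:\ a_k\le y_k\le a_k+L_k\ \text{ for all }k,\quad\sum_ky_k\le D+1\Big\},$$
where $a_k,L_k$ are nonnegative integers and $L_k\le D+1-\sum_ja_j$. A set $A\subset\mathbb Z^n$ *fills* $\Pi$ if it lies in $\Pi$ and contains all lattice points of the interior of $\Pi$. The open box $\prod_k(a_k,a_k+L_k/n)$ lies in this interior. So if $A$ fills $\Pi$, then
$$|A|\le\prod_k(L_k+1),\qquad\text{and}\qquad|A|\ge\prod_k\frac{L_k}{2n}\ \text{ if all }L_k\ge2n. \tag{3.4}$$
The set $A_Y$ fills the cell with all $a_k=0$ and all $L_k=D+1$.

Suppose that $A_S$ fills $\Pi$, and let $L_k$ be the longest side. Order $A_S$ lexicographically, with the $k$-th coordinate leading. Let $A_{S'}$ consist of the first $|S'|$ elements and $A_{S''}$ of the others. Let $e$ be the $k$-th coordinate of the last element of $A_{S'}$. Then $A_{S'}$ fills $\Pi\cap\{y_k\le e\}$, and $A_{S''}$ fills $\Pi\cap\{y_k\ge e\}$.

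Both sets are cells. In the first, only the $k$-th side changes. In the second, the $k$-th side becomes $L_k-(e-a_k)$, and each other side $L_j$ becomes
$$\min\Big\{L_j,\ D+1-\sum_ia_i-(e-a_k)\Big\}.$$
In either cell no side increases, and each side is either unchanged or at least the new $k$-th side.

Put $\theta=(8m)^{-1}(4n)^{-n}$. We claim that all our cells satisfy
$$\max_jL_j<2n/\theta\qquad\text{or}\qquad\min_jL_j\ge\theta\max_jL_j. \tag{3.5}$$
This holds for the first cell, and the first alternative is inherited. If that alternative fails for $\Pi$, then all $L_j\ge2n$. Let $\ell$ be the $k$-th side of either new cell. By (3.4),
$$\frac1{8m}\prod_j\frac{L_j}{2n}\le(\ell+1)\prod_{j\ne k}2L_j.$$
So $\ell+1\ge2\theta L_k$, and $\ell\ge\theta L_k$. Hence both new cells satisfy the second alternative.

Now (3.4) and (3.5) give $\max_jL_j\le(2n/\theta)|S|^{1/n}$, which proves (ii). ∎

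### 3.3 A map with a large determinant

Products and exponentials of vectors are taken coordinatewise.

**Proposition 3.1.** *Let $X$ and $Y$ be as in Lemma 3.1, let $\omega$ be a weight, and let $0<\kappa\le1$. Suppose that all coordinates of $b:Y\to\mathbb C^n$ have modulus at least $1$. Then there is $u\in C^\infty(\mathbb R^m,\mathbb R^n)$ such that*
$$\|u\|_{C^k}\le\kappa\,C(m,k)\sup_{t\ge0}e^{kt-\Phi(t)}\quad\text{for all }k,$$
$$\log|V(be^u,Y)|\ge-C\big(pW_\omega(X)+p^\gamma\log(2/\kappa)\big).$$

**Proof:** Put $a_S=\kappa\,4^{-j(S)}\exp\big(-\Phi(\log\frac1{\delta_S})\big)$. We choose vectors $\tau_S\in[0,a_S]^n$, going from the leaves to the root.

For a leaf $S=\{y\}$ put $z_S(y)=b(y)$. For any other node put $z_S=e^{\tau_S}z_{S'}$ on $S'$ and $z_S=z_{S''}$ on $S''$. Let $V_S$ be the modulus of $\det(z_S(y)^\beta)_{y\in S,\,\beta\in A_S}$. For a leaf, $V_S\ge1$.

Suppose that $z_{S'}$ and $z_{S''}$ have been chosen. Consider the determinant for $S$ as a polynomial in $\xi=e^{\tau_S}$. Its Laplace expansion along the rows of $S'$ is
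$$F(\xi)=\sum_{E\subset A_S,\ |E|=|S'|}\pm\ \xi^{\sum_{\beta\in E}\beta}\ \det\big(z_{S'}(y)^\beta\big)_{y\in S',\,\beta\in E}\ \det\big(z_{S''}(y)^\beta\big)_{y\in S'',\,\beta\in A_S\setminus E}.$$
By Lemma 3.2(i), the set $E=A_{S'}$ is the only one with the lexicographically least sum. So $F$ has a coefficient of modulus $V_{S'}V_{S''}$. By Lemma 3.2(ii), $F$ is a monomial times a polynomial of degree at most $C|S|^\gamma$ in each variable. The monomial is at least $1$ on $[1,1+a_S]^n$. By Lemma 2.1 there is a point $\xi$ of this cube for which
$$V_S=|F(\xi)|\ge(a_S/16)^{C|S|^\gamma}\,V_{S'}V_{S''}.$$
Put $\tau_S=\log\xi$. Multiplying these inequalities and using (3.1), we get the asserted lower bound for $V_Y=|V(z_Y,Y)|$.

Choose smooth functions $\phi_S$ equal to $1$ on $S'$ and to $0$ on $Y\setminus S'$, with $\|\phi_S\|_{C^k}\le C(m,k)\delta_S^{-k}$. Put $u=\sum_S\tau_S\phi_S$. Then $be^u=z_Y$ on $Y$. There are at most $2^j$ nodes of depth $j$, and the bound for $\|u\|_{C^k}$ follows. ∎

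**Proposition 3.2.** *Let $X$ and $Y$ be as in Lemma 3.1, and let $\|f\|_\alpha\le H$, $H\ge2$. Then there is $h\in C^\sigma(\mathbb R^m,\mathbb C^n)$ with $\|h\|_{C^\sigma}\le CH$ and*
$$\log|V(f+h,Y)|\ge-C\big(pW(X)+p^\gamma\log H\big).$$

**Proof:** Apply Proposition 3.1 with $\omega\equiv1$, $\kappa=1$ and $b=(1,\dots,1)$. Then $\|u\|_{C^1}\le C$, so $\varphi=e^u-f$ satisfies $\|\varphi\|_\alpha\le CH$.

Let $\varphi_j$ be the mollification of $\varphi$ at scale $2^{-j}$. Put $\psi_0=\varphi_0$ and $\psi_j=\varphi_j-\varphi_{j-1}$. Then $\varphi=\sum_j\psi_j$, and $\|\psi_j\|_{C^k}\le CH2^{j(k-\alpha)}$ for $0\le k\le\sigma$. For $|\lambda|<2^\alpha$ define
$$h_\lambda=\sum_{j\ge0}\lambda^j\psi_j,\qquad F(\lambda)=V(f+h_\lambda,Y).$$
The function $F$ is holomorphic, and we know the following on three circles.

- On $|\lambda|=2^{\alpha/2}$ we have $|f+h_\lambda|\le CH$, so $\log|F|\le Cp^\gamma\log H$ by (2.2).
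- At $\lambda=1$ we have $F(1)=V(e^u,Y)$, so $\log|F(1)|\ge-C(pW(X)+p^\gamma)$.
- On $|\lambda|=2^{-\sigma}$ we have $\|h_\lambda\|_{C^\sigma}\le CH$.

By Hadamard's three circles theorem, the required lower bound for $|F|$ holds at some point $\lambda$ of the innermost circle. Take $h=h_\lambda$. ∎

### 3.4 A Remez-type inequality for Gaussian measure

The constants in the next lemma do not depend on the dimension $M$.

**Lemma 3.3.** *Let $G\not\equiv0$ be a polynomial of degree at most $k$ on $\mathbb C^M$, and let $\xi$ be a standard Gaussian vector in $\mathbb R^M$. Put $G^*(y)=\max\{|G(y+v)|:v\in\mathbb C^M,\ \|v\|_2\le1\}$. Then*
$$\mathbf E\log|G(\xi)|\ge\mathbf E\log G^*(\xi)-2k, \tag{3.6}$$
$$\mathbf E\,\big|\log|G(\xi)|-\mathbf E\log|G(\xi)|\big|\le Ck. \tag{3.7}$$

**Proof:** The logarithm of the modulus of a nonzero polynomial is integrable for Gaussian measure. Let $\xi',\xi_1,\xi_2$ be independent copies of $\xi$, and put
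$$T(\theta)=G(\xi\cos\theta+\xi'\sin\theta)=e^{-ik\theta}P(e^{i\theta}),\qquad\deg P\le2k.$$
For each real $\theta$ the pair $(T(\theta),T(\theta+\pi/2))$ has the law of $(G(\xi),G(\xi'))$.

The mean of $\big|\log|e^{i\theta}-a|-\log^+|a|\big|$ over $\theta$ is bounded uniformly in $a\in\mathbb C$. Factoring $P$ and averaging over $\theta$, we get $\mathbf E\big|\log|G(\xi)|-\log|G(\xi')|\big|\le Ck$. This implies (3.7).

Let $t=\log(1+\sqrt2)$. Since $\log|P|$ is subharmonic, $\log|T(it)|$ is at most $kt$ plus a Poisson average of $\log|T(\theta)|$ over real $\theta$. Also $T(it)=G(\sqrt2\,\xi+i\xi')$ has the law of $G(\xi+\zeta)$, where $\zeta=\xi_1+i\xi_2$. Thus
$$\mathbf E\log|G(\xi)|\ge\mathbf E\log|G(\xi+\zeta)|-kt. \tag{3.8}$$

Fix $y$, and take a unit vector $v$ with $|G(y+v)|=G^*(y)$. Write $\zeta=\zeta_0v+\zeta^\perp$ with $\zeta^\perp$ orthogonal to $v$ in $\mathbb C^M$. The vector $\zeta^\perp$ is independent of $\zeta_0$, and its law is invariant under multiplication by $e^{i\theta}$. By subharmonicity,
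$$\mathbf E\log|G(y+\zeta)|\ge\mathbf E\log|G(y+\zeta_0v)|.$$
The real and imaginary parts of $\zeta_0$ are independent standard normal variables, so $\mathbf E\log|\zeta_0|=\frac12(\log2+\Gamma'(1))>0$. Hence for each $a\in\mathbb C$
$$\mathbf E\log|\zeta_0-a|=\mathbf E\log\max(|\zeta_0|,|a|)\ge\log^+|a|\ge\log|1-a|-\log2.$$
Factoring $z\mapsto G(y+zv)$, we obtain $\mathbf E\log|G(y+\zeta)|\ge\log G^*(y)-k\log2$. Substitute this into (3.8) and note that $t+\log2<2$. ∎

### 3.5 End of the proof

**One degree.** Fix $d$ with $p=p(d)\le|Z|$. Choose $X\subset Z$ with $|X|=p$ and $W(X)\le w_p(Z)+1$, and take $Y$ from Lemma 3.1. This set is not random, and $(1+\epsilon/2)N_d\le|Y|\le2N_d$.

Write $f|_Y=\mathbf Ef|_Y+L\xi$, where $\xi$ is a standard Gaussian vector in some $\mathbb R^M$ and $L$ is a linear map into $(\mathbb C^n)^Y$. By (1.3) and duality, each real $h\in C^\sigma$ satisfies $h|_Y=Lv$ for some $v\in\mathbb R^M$ with $\|v\|_2\le K\|h\|_{C^\sigma}$. Extend $L$ complex-linearly to $\mathbb C^M$. Then the same holds for complex $h$, with $v\in\mathbb C^M$ and with $2K$ in place of $K$.

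The polynomial $G(v)=V(\mathbf Ef+Lv,Y)$ has degree at most $k\le Cp^\gamma$, and $G(\xi)=V(f,Y)$. Put $H=2+\|f\|_\alpha$, so that $\mathbf E\log H\le2\log K$. For almost every sample, Proposition 3.2 gives $v\in\mathbb C^M$ with $\|v\|_2\le CKH$ and
$$\log|G(\xi+v)|\ge-C\big(pW(X)+p^\gamma\log H\big).$$
In particular $G\not\equiv0$. The growth bound for the polynomial $z\mapsto G(\xi+zv)$ outside a disc gives $|G(\xi+v)|\le(CKH)^kG^*(\xi)$. So (3.6) yields
$$\mathbf E\log|V(f,Y)|\ge-C\big(pW(X)+p^\gamma\log K\big).$$

Now apply (3.7) and Lemma 2.2(b), using $R_d(f(Z))\le R_d(f(Y))$ and $(p-1)^{1/n}\asymp d$. We obtain
$$\frac{\log R_d(f(Z))}d\le Ct_d+\Xi_d,\qquad t_d=\log K+\frac{w_{p(d)}(Z)}{(p(d)-1)^{1/n}}, \tag{3.9}$$
where the random variable
$$\Xi_d=C\log H+Cd^{-n-1}\big|\log|G(\xi)|-\mathbf E\log|G(\xi)|\big|$$
is nonnegative and satisfies $\mathbf E\,\Xi_d\le C\log K$.

**All degrees.** By Lemma 2.3 the numbers $t_d$ are nondecreasing. For $l\ge0$ let $J_l$ be the set of those $d$ with $p(d)\le|Z|$ and $t_d\le2^l\log K$. Put $\Xi^{(l)}=\Xi_{\max J_l}$ if $J_l$ is finite and nonempty, $\Xi^{(l)}=\liminf_d\Xi_d$ if $J_l$ is infinite, and $\Xi^{(l)}=0$ if $J_l$ is empty. In all cases $\mathbf E\,\Xi^{(l)}\le C\log K$; in the infinite case this is Fatou's lemma. By (2.1) and (3.9),
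$$\frac{\log R_d(f(Z))}d\le C2^l\log K+2\,\Xi^{(l)}\qquad\text{for all }d\in J_l.$$
For each $d$ take the least $l$ with $d\in J_l$. Then $t_d\ge2^{l-1}\log K$, and therefore
$$\sup_d\frac{\log R_d(f(Z))}{d\,t_d}\le C+\frac4{\log K}\sum_{l\ge0}2^{-l}\,\Xi^{(l)}.$$
The mean of the right side is at most $C$. Since $d\,t_d\le C(w_{p(d)}(Z)+d\log K)$, this proves (1.4). ∎

## 4 Proof of Theorem 1.3 and some examples

### 4.1 Two Gaussian maps

Let $\xi_k,\xi_k'$ be independent standard Gaussian vectors in $\mathbb R^n$, and put
$$g(x)=\sum_{k\in\mathbb Z^m}(1+|k|)^{-(s+m+1)}\Big(\xi_k\cos\frac{\pi k\cdot x}2+\xi_k'\sin\frac{\pi k\cdot x}2\Big).$$
Then $\mathbf E\|g\|_{C^s}<\infty$. Put $\sigma=s+2m+1$. After a cut-off inside $(-2,2)^m$, any $h\in C^\sigma$ has Fourier coefficients bounded by $C(1+|k|)^{-\sigma}\|h\|_{C^\sigma}$. So on $Q^m$ it is given by the same series, with $(\xi_k,\xi_k')$ replaced by a sequence of $\ell^2$ norm at most $C\|h\|_{C^\sigma}$. The Cauchy–Schwarz inequality gives (1.3). Hence for $f_0\in C^s$ and $0<\kappa\le1$ the map $f_0+\kappa g$ is of class $(1,\sigma,K)$, with $K=C(\|f_0\|_{C^1}+1/\kappa)$.

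**Proof of Corollary 1.** Part (i) follows from Theorems 1.1 and 1.2 applied to $f_0+g$. For (ii) take $f=\mathrm{id}+c\kappa g$ with a small $c=c(n,s)$. By Markov's inequality and (1.4), both $\|f-\mathrm{id}\|_{C^s}\le\kappa$ and the required bound hold with positive probability. The derivative of $f-\mathrm{id}$ then has norm at most $1/2$, so $f$ is a diffeomorphism. ∎

The second map is Brownian motion $f$ in $\mathbb R^n$ or $\mathbb C^n$ on the time interval $[-1,1]$, started from an independent standard Gaussian point. Here $\mathbf E\|f\|_{1/3}<\infty$. Each functional in (1.3) can be written as
$$\Lambda(h)=\langle a,h(-1)\rangle+\int\langle\phi,dh\rangle$$
with a step function $\phi$, and then $\operatorname{Var}\Lambda(f)=\|a\|_2^2+\int\|\phi\|_2^2$. So (1.3) holds with $\sigma=1$. Translations preserve pluripolarity, and Corollary 2 therefore follows from Theorem 1.3.

### 4.2 Proof of Theorem 1.3

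If (b) holds, then $\log R_d(f(Z))=O(d)$. Theorem 1.1 gives $w_{N_d}(Z)=O(d)$, and Lemma 2.3 gives (a). If (a) holds, then $w_{p(d)}(Z)=O(d)$ by Lemma 2.3, and Theorem 1.2 gives (c). Each of (c) and (d) implies (b). It remains to deduce (d) from (a).

Let $\mu$ have finite energy, so that $\psi(t)=\int\mu(B(x,e^{-t}))^{1/n}d\mu(x)$ is integrable on $[0,\infty)$. Choose $t_1\ge2$ and $t_{i+1}\ge2t_i$ with $\int_{t_i}^\infty\psi\le2^{-i}$. Then $\omega=1+\sum_i\mathbf 1_{[t_i,\infty)}$ is a weight, and $I_\omega=\int\omega\psi<\infty$. Moreover $\Phi(t)/t\to\infty$, so $\sup_te^{kt-\Phi(t)}<\infty$ for each $k$.

Choose a constant $b_0\in\mathbb R^n$ such that all coordinates of $b=f_0+b_0$ have modulus at least $1$ on $Q^m$. Fix $0<\kappa\le1$ and take $\epsilon=1$. Sampling from $\mu$ as in Lemma 2.3 gives, for each $d$, a set $X\subset Z$ with $p=2N_d$ points and $W_\omega(X)\le p^{1/n}I_\omega$. Proposition 3.1 and Lemma 2.2(b) then provide real maps $u_d$ with
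$$\|u_d\|_{C^k}\le\kappa B_k\ \text{ for all }k,\qquad\log R_d\big((be^{u_d})(Z)\big)\le Ad.$$
Here $A$ does not depend on $d$, and the $B_k$ depend neither on $d$ nor on $\kappa$.

A subsequence of $u_d$ converges in $C^\infty(Q^m)$ to some $u$. By (2.1), each polynomial $P$ of degree $d_0\le d$ satisfies
$$\max_{Q^n}|P|\le e^{2Ad_0}\max_Z|P\circ(be^{u_d})|.$$
This inequality passes to the limit. So $(be^u)(Z)$ is non-pluripolar, and so is its translate $f(Z)$, where $f=be^u-b_0$. The map $f$ is real if $f_0$ is real, and $f\to f_0$ in $C^\infty$ as $\kappa\to0$. ∎

### 4.3 Examples

In Examples 1–3, $f$ is almost any $C^s$ map into $\mathbb R^n$, and $d\to\infty$.

**Example 1.** Suppose that $Z$ has positive Hausdorff measure for a gauge $h$ with $\int_0^1h(r)^{1/n}\,dr/r<\infty$. Frostman's lemma gives $I(Z)<\infty$, so $R_d(f(Z))\le A^d$ for some $A$. This covers curves and all sets of positive Hausdorff dimension. See [1] for the general comparison of Hausdorff measures with nonlinear capacities.

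**Example 2.** Let $Z=\{0\}\cup\{a_1>a_2>\cdots\}\subset[0,1]$, with $a_k\to0$. Of any $p$ points of $Z$, at least half lie in $[0,a_{\lfloor p/2\rfloor+1}]$. For an upper bound we use the first $p$ points. Thus
$$\tfrac12\big(\tfrac p2-1\big)^{1/n}\log\frac1{a_{\lfloor p/2\rfloor+1}}\ \le\ w_p(Z)\ \le\ p^{1/n}\max_{k<p}\log\frac1{a_k-a_{k+1}}.$$
For the two sequences studied in [9, 17] we get
$$\log R_d(f(Z))\asymp d\log d\quad(a_k=k^{-r}),\qquad\log R_d(f(Z))\asymp d^{n+1}\quad(a_k=q^k,\ 0<q<1).$$
For $n=1$ these are the orders of Favard's bounds.

**Example 3.** Let $Z\subset[0,1]$ be the symmetric Cantor set whose $j$-th generation consists of $2^j$ intervals of length $\ell_j$. Take $\ell_0=1$ and $\log(\ell_{j-1}/\ell_j)=2^{1+\tau j}$, where $\tau\ge0$.

Let $X\subset Z$ have $2^k$ points, and let $j\le k-2$. At least half of the points lie in intervals of generation $j$ which contain at least $2^{k-j-1}$ points of $X$. For these points $\nu_X(x,r)\ge2^{k-j-2}$ when $r\ge\ell_j$. On the other hand, if $X$ has one point in each interval of generation $k$, then $\nu_X(x,r)\le2^{k-j}-1$ for $r<\ell_{j-1}/3$ and $j\le k$. Hence
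$$w_{2^k}(Z)\asymp2^{k/n}\sum_{j=1}^k2^{j(\tau-1/n)},$$
and
$$d+\log R_d(f(Z))\asymp\begin{cases}d,&\tau<1/n,\\ d\log d,&\tau=1/n,\\ d^{\,n\tau},&\tau>1/n.\end{cases}$$

**Remark.** One cannot replace $p(d)$ by $N_d$ in Theorem 1.2. Let $Z$ consist of $N_d$ points, and let one of them approach another at distance $\delta\to0$, the rest being fixed. Then $w_{N_d}(Z)=\frac2{N_d}\log\frac1\delta+O(1)$. But if $R_d(f(Z))<\infty$, some Lagrange polynomial of $f(Z)$ takes the values $0$ and $1$ at two points at distance $O(\delta^\alpha)$. So $\log R_d(f(Z))\ge\alpha\log\frac1\delta-O(1)$ for every $\alpha$-Hölder $f$. The ratio of these two quantities cannot be bounded independently of $d$.
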